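\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{multirow}
\usepackage{hyperref}

\DeclareMathOperator{\E}{E}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\R}{\mathbf{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\title{A Tight Bound for Online Bipartite Matching Problems\\ with Reusable Ads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In many applications of Online Bipartite Matching, an offline vertex becomes available again when the user matched to it leaves. For unit capacities and adversarial arrivals, the optimal competitive ratio is $1-\frac1e$ if all users stay for the same time, and the best known ratio is about $0.512$ if durations are random. To our knowledge, nothing better was known for random arrivals.

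\smallskip

We determine the optimal long-run competitive ratio under random arrivals, measured against the maximum matching of the users present at each moment. It is the root $\Gamma=0.68215\ldots$ of $x=(1-x)(1-\ln(1-x))$. The ratio is the same for every distribution of the durations with a finite mean. It is also the same for IID users with a known distribution, for IID users with an unknown distribution, and for adversarial users in random order. In each case the worst instance is the one with which Chierichetti, Giacchini, Panconesi and Vattani proved their $1-e^{1-e}$ bound for the non-reusable problem.

\smallskip

The guarantee carries over to the usual clairvoyant benchmark for reusable resources, where it exceeds $1-\frac1e$.
\end{abstract}

\section{Introduction}

In Online Bipartite Matching, ``users'' arrive one at a time, and each must be assigned on the spot to one of a known set of ``ads''. In ride-sharing, crowdsourcing and call routing, the ad stands for a driver, a worker or a channel, and it comes back once its user has been served~\cite{dssx21,dfnsu24,k91}. This paper finds the optimal competitive ratio for such \emph{reusable} ads under random arrivals.

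We first recall what is known when each ad can be used once. For adversarial arrivals the optimal ratio is $1-\frac1e$~\cite{kvv90}. Chierichetti, Giacchini, Panconesi and Vattani~\cite{cgpv25} consider four increasingly hard models of random arrivals: irregular cuckoo hashing, IID users with a known distribution, IID users with an unknown distribution, and adversarial users in uniformly random order. They prove an upper bound of $1-e^{1-e}=0.8206\ldots$ for all four. Their instance has $n$ ads and $n$ users. Each user draws a degree $D$ with
\begin{equation}\label{eq:D}
\Pr[D=d]=\frac1{d(d-1)}\qquad\text{for } d\ge2,
\end{equation}
and then picks $D$ ads uniformly at random, with replacement. They ask in which of the four models this instance is the worst possible. D\"utting, Feldman and Molina~\cite{dfm26} showed that it is in the first two, and that it is not in the last two. The optimal ratios of the last two models are still unknown, and we do not determine them here. We answer the same question, in all four models, for reusable ads.

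\smallskip

In the reusable problem, users arrive during a long interval $[0,T]$. Each stays for a random duration, drawn independently from a common distribution. An arriving user can be matched to a free neighbor, which is then busy until the user leaves. Matches cannot be changed, and the algorithm does not see a duration in advance. At each moment we compare the algorithm's matching with the maximum matching of the users who are present. The competitive ratio is the ratio of the two expected sizes, averaged over time, as $T\to\infty$.

Let $\Gamma=0.682155\ldots$ be the unique solution in $(0,1)$ of
\begin{equation}\label{eq:Gamma}
\Gamma=(1-\Gamma)\bigl(1-\ln(1-\Gamma)\bigr).
\end{equation}
We prove that, \emph{for every duration distribution with a finite mean, and in each of the four arrival models, the optimal competitive ratio is exactly $\Gamma$}. The upper bound always comes from the degree distribution~\eqref{eq:D}. Table~\ref{tab:bounds} compares this with earlier results.

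\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
\multirow{2}{*}{\textbf{Setting}} & \multirow{2}{*}{\textbf{Single-Use Ads}} & \multicolumn{2}{c|}{\textbf{Reusable Ads}}\\
\cline{3-4}
& & Previous Algorithms & This Paper\\
\hline\hline
Irregular Cuckoo Hashing & \multirow{2}{*}{$0.8206\ldots$ \cite{cgpv25,dfm26}} & $0.632$ \cite{c26} & \\
\cline{1-1}
IID, Known Distribution & & (fixed duration) & $\Gamma=0.682\ldots$\\
\cline{1-2}
IID, Unknown Distribution & $\ge0.696$ \cite{my11} & $0.511$ \cite{btw26} & (tight)\\
\cline{1-1}
Random Order & $<1-e^{1-e}$ \cite{dfm26} & (random durations) & \\
\hline
\end{tabular}
\caption{Competitive ratios with unit capacities. The previous algorithms for reusable ads work for adversarial arrivals and for every horizon, and are measured against offline solutions that do not reassign users. Our ratio is a long-run ratio, measured against the maximum matching at each moment.}
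\label{tab:bounds}
\end{table}

The literature on reusable resources mostly uses a weaker benchmark, the \emph{clairvoyant} one. This is the best policy that knows all the arrivals in advance, but neither foresees durations nor reassigns users. Our guarantee holds against it as well, so random arrivals make it possible to beat $1-\frac1e$ with reusable ads of unit capacity. For single-use ads this step was taken by Feldman, Mehta, Mirrokni and Muthukrishnan~\cite{fmmm09}. We do not claim that $\Gamma$ is tight against the clairvoyant benchmark. Like that of~\cite{dfm26}, our result is information-theoretic: we do not bound the running time of the algorithm.

\smallskip
\noindent{\bf Paper Organization.} Section~\ref{sec:overview} explains the ideas of the proof, and Section~\ref{sec:related} discusses earlier work. Section~\ref{sec:prelim} defines the model and collects our tools. Section~\ref{sec:alg} gives the algorithm for known distributions and proves its guarantee. Section~\ref{sec:extremal} proves the matching upper bound. Section~\ref{sec:general} treats unknown distributions and random order. Section~\ref{sec:conclusion} lists open problems. Three proofs are deferred to the Appendix.

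\section{Overview}\label{sec:overview}

We scale time so that the mean duration is $1$, and we write $g(x)=x(1-\ln x)$.

\smallskip

{\bf The Constant.} Let users with the degrees~\eqref{eq:D} arrive at rate $n$. About $n$ of them are present at any moment, and by~\cite{cgpv25} almost all of these can be matched. If a fraction $x$ of the ads is busy, a new user has a free neighbor with probability $g(1-x)$. In the long run ads cannot be released faster than they are taken, so $x\le g(1-x)$, that is, $x\le\Gamma$. The work lies in showing that no instance is worse.

\smallskip

{\bf Our Algorithm.} We start from an identity of~\cite{dfm26}. Replace the users by a fluid supply, and give each ad $j$ an independent exponential \emph{demand} $Z_j$. Then the expected maximum flow equals the expected maximum matching. If we serve the demands in the order $1,2,\ldots,n$, ad $j$ receives $\min(Z_j,\theta_j)$, where $\theta_j$ is the supply left for it by the earlier ads.

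Our algorithm routes each user according to such a flow. It arranges that free ads have large demands and busy ads have small ones, while the demands stay independent and exponential. The order of the ads makes this possible: ad $j$ is affected only by the earlier ads. We can therefore compute the probability $m_j$ that it is busy given their history. We give it a demand from the top $1-m_j$ fraction of the exponential distribution if it is free, and from the bottom $m_j$ fraction if it is busy. The later ads then see an exponential demand that is independent of the earlier ones.

\smallskip

{\bf The Single-Ad Problem.} What remains is a deterministic question. One ad faces a supply $\theta(t)$ that varies arbitrarily in time. The benchmark credits it with $1-e^{-\theta(t)}$, and we must show that it is matched at least $\Gamma$ times as often. This is tight for $\theta\equiv\infty$, where the busy probability settles at $\Gamma$.

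For general durations the busy probability can overshoot $\Gamma$ and oscillate. Since $g$ is concave, oscillations cost something, and there is no slack to pay for them. We remove this difficulty by an identity that expresses the number of matches through a second ad, which runs backward in time. We then use the one property that all duration distributions share: their tails are nonincreasing. This confines the Fourier transform of the tail to a fixed disc, and gives a quadratic inequality that does not depend on the distribution. Two applications of that inequality finish the proof.

\section{Related Work}\label{sec:related}

For single-use ads and a known IID distribution, a line of work starting from~\cite{fmmm09} reached the ratio $0.716$~\cite{hsy22}. The upper bound went from $0.823$~\cite{mos12} to $1-e^{1-e}$~\cite{cgpv25}, and D\"utting, Feldman and Molina~\cite{dfm26} closed the gap. In random order the best published ratio is $0.696$, achieved by RANKING~\cite{my11}, which cannot do better than $0.727$~\cite{kmt11}. The distribution~\eqref{eq:D} is known in coding theory as the limit of the ideal soliton distribution~\cite{l02}.

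The works closest to ours are~\cite{cgpv25} and~\cite{dfm26}. From the first we take the hard instance and the size of its maximum matching. From the second we take the identity between matchings and flows (Theorem~\ref{thm:duality}), and the idea of serving an ad according to the law of its demand given that it is still free. In~\cite{dfm26} the demand is a fixed job size that is revealed once. A reusable ad has no such fixed size. The new ingredients here are the sequential choice of the demands and the single-ad inequality.

\smallskip

For reusable resources with known arrival distributions, Dickerson, Sankararaman, Srinivasan and Xu~\cite{dssx21} obtain the ratio $\frac12$ against a fluid linear program. Their model is more general than ours, as it allows edge weights and time-varying distributions. Aminian, Niazadeh and Nuti~\cite{ann26} study long-run rewards under stationary arrivals through contention resolution schemes. Comparing with the fluid program cannot give more than $\frac12$ in our model: a single ad whose users arrive at rate $1$ has fluid value $1$, but is busy at most half of the time.

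For adversarial arrivals and a common fixed duration, Delong et al.~\cite{dfnsu24} obtained $0.589$, and Cheng~\cite{c26} obtained the optimal $1-\frac1e$. For random durations, which may depend on the resource, Bei, Tang and Wu~\cite{btw26} show that RANKING achieves $0.5119\ldots$; their analysis also proceeds one resource at a time. With large capacities, $1-\frac1e$ is achievable~\cite{giu25}.

Finally, our model is a loss network, and in that literature the comparison with a system that may reassign its customers goes under the name of maximum packing; see Kelly~\cite{k91}. Our use of a disc that contains a Fourier transform is in the spirit of the circle criterion of control theory~\cite{z66}.

\section{Preliminaries}\label{sec:prelim}

{\bf Notation.} We write $[n]=\{1,\ldots,n\}$, $x^+=\max(x,0)$, and $z(A)=\sum_{j\in A}z_j$. Exponential variables have mean $1$. The function $g(x)=x(1-\ln x)$, with $g(0)=0$, is increasing and concave on $[0,1]$, so~\eqref{eq:Gamma} has a unique solution. We set
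\[
q=1-\Gamma=0.317844\ldots,\qquad \sigma=-\ln q=1.146193\ldots,\qquad\text{so that}\quad \Gamma=q(1+\sigma).
\]

\smallskip

{\bf The Model.} The ads are $1,\ldots,n$, and the \emph{type} of a user is its set of neighbors. Durations are independent copies of a positive random variable $L$ with $\E[L]=1$, whose distribution is known. We let $k(s)=\Pr[L>s]$. This is a nonincreasing probability density on $[0,\infty)$.

\begin{definition}[IID Users with Reusable Ads]\label{def:model}
For each $S\subseteq[n]$, users of type $S$ arrive on $[0,T]$ according to an independent Poisson process of rate $\lambda_S\ge0$. A user who arrives at time $t$ with duration $\ell$ is present during $[t,t+\ell)$. All ads are initially free. An online algorithm observes arrivals, types and departures as they occur. It may match an arriving user to a free neighbor, which is then busy until that user leaves.

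We let $\ALG$ be the integral over $[0,T]$ of the number of busy ads. We let $\OPT$ be the integral over $[0,T]$ of the size of a maximum matching between the ads and the users present. The competitive ratio is $\liminf_{T\to\infty}\E[\ALG]/\E[\OPT]$.
\end{definition}

Let $\rho=\sum_S\lambda_S$. Consider a graph with independent $\mathrm{Poisson}(\lambda_S)$ numbers of users of each type. Let $\nu_j(\lambda)$ be the expected size of its maximum matching into the ads $[j]$, and let $\nu=\nu_n$. The numbers of users present at time $t$ are independent Poisson variables with means $\lambda_S\int_0^tk$, which increase to $\lambda_S$. Hence
\begin{equation}\label{eq:opt}
T\nu(\lambda)-o(T)\le\E[\OPT]\le T\nu(\lambda).
\end{equation}
Suppose that a policy decides on each user without knowing its duration. Then its expected number of matches equals the expected total duration of the matched users. The part of this total that lies after time $T$ is at most $\rho\int_0^T\E[(L-s)^+]\,ds=o(T)$. Therefore
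\begin{equation}\label{eq:count}
\E[\ALG]=\E[\text{number of matches}]-o(T).
\end{equation}

\smallskip

{\bf Flows with Exponential Demands.} For $A\subseteq[n]$, let $\Lambda(A)=\sum_{S:S\cap A\ne\emptyset}\lambda_S$. Call a vector $x\ge0$ \emph{feasible} if $x(A)\le\Lambda(A)$ for all $A$. By the max-flow min-cut theorem, a feasible $x$ has a \emph{routing}: numbers $x_{S,j}\ge0$, for $j\in S$, with $\sum_{j}x_{S,j}\le\lambda_S$ and $\sum_Sx_{S,j}=x_j$. We always use the routing of least Euclidean norm. For demands $z\in\R_{\ge0}^n$, the maximum flow into the ads $[j]$ is
\[
F_j(z)=\min_{A\subseteq[j]}\bigl\{\Lambda(A)+z([j]\setminus A)\bigr\}.
\]

\begin{theorem}[\cite{dfm26}]\label{thm:duality}
If $Z_1,\ldots,Z_n$ are independent exponential variables, then $\E[F_j(Z)]=\nu_j(\lambda)$ for every $j$.
\end{theorem}
For completeness, Appendix~\ref{app:duality} contains a short proof. Define the supply left for ad $j$ as
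\[
\theta_j(z)=\min_{A\subseteq[j-1]}\bigl\{\Lambda(A\cup\{j\})+z([j-1]\setminus A)\bigr\}-F_{j-1}(z).
\]
It lies in $[0,\rho]$ and depends only on $z_1,\ldots,z_{j-1}$. Splitting the minimum in $F_j$ according to whether $j\in A$ gives
\begin{equation}\label{eq:greedy}
x_j(z):=\min\bigl(z_j,\theta_j(z)\bigr)=F_j(z)-F_{j-1}(z).
\end{equation}
The vector $x(z)$ is feasible. Indeed, it is the greedy vertex of the polymatroid with rank function $C\mapsto\min_{A\subseteq C}\{\Lambda(A)+z(C\setminus A)\}$~\cite{e70}, and this function is at most $\Lambda(C)$.

\smallskip

{\bf An Ad with Poisson Offers.} We use the following standard fact twice.

\begin{fact}\label{fact:server}
Suppose that an initially free ad receives offers from a Poisson process with a bounded intensity $h(t)$. It accepts whenever it is free, and then stays busy for an independent copy of $L$. The probability $p(t)$ that it is busy at time $t$ is the unique bounded solution of
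\[
p(t)=\int_0^tk(t-u)\,h(u)\,(1-p(u))\,du .
\]
\end{fact}
The right-hand side is the expected number of accepted offers that cover time $t$, and there is at most one such offer. Uniqueness follows from Gr\"onwall's inequality.

\section{Algorithmic Result}\label{sec:alg}

In this section the rates $\lambda_S$ are known. Section~\ref{sec:reduction} defines the algorithm and reduces its analysis to an inequality about one ad, which Section~\ref{sec:single} proves.

For $m,\theta\ge0$, let
\[
\Phi(m,\theta)=\int_0^\theta\min\bigl((1-m)^+,e^{-x}\bigr)\,dx .
\]
If $m<1$ and $Z$ is exponential, then $\Phi(m,\theta)=\E\bigl[\min(Z,\theta)\cdot\mathbf 1\{Z>-\ln(1-m)\}\bigr]$, and $\Phi(m,\theta)\le g(1-m)$.

\begin{definition}[Single-Ad System]\label{def:single}
Let $\Theta(t)$, for $t\in[0,T]$, be random variables in $[0,\rho]$ whose laws depend measurably on $t$. The single-ad system driven by these laws is
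\begin{equation}\label{eq:system}
\phi(t)=\E\bigl[\Phi(m(t),\Theta(t))\bigr],\qquad m(t)=\int_0^tk(t-u)\,\phi(u)\,du .
\end{equation}
\end{definition}
Since $\Phi$ is $\rho$-Lipschitz in $m$ and $k\le1$, Picard iteration gives a unique solution. The value $m(t)$ depends only on the laws of $\Theta(u)$ for $u<t$. It can exceed $\Gamma$, but it never exceeds the constant of the single-use problem.

\begin{lemma}\label{lem:bounded}
In every single-ad system, $m(t)\le1-e^{1-e}$ for all $t$.
\end{lemma}
\begin{proof}
Fix $t$, and let $M(u)=\int_0^uk(t-u')\phi(u')\,du'$ for $u\le t$. Then $M(t)=m(t)$, and $M(u)\le m(u)$ because $k$ is nonincreasing. As long as $M(u)<1$ we thus have $\phi(u)\le g(1-M(u))$. For almost every such $u$,
\[
\frac d{du}\ln\bigl(1-\ln(1-M(u))\bigr)=\frac{k(t-u)\,\phi(u)}{g(1-M(u))}\le k(t-u).
\]
Integrating gives $1-\ln(1-M(u))\le e$. So $M$ never exceeds $1-e^{1-e}$.
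\end{proof}

\subsection{The Algorithm}\label{sec:reduction}

\begin{definition}[Main Algorithm]\label{def:alg}
The algorithm maintains a number $m_j(t)\in[0,1)$ for each ad $j$. Let $s_j(t)=-\ln(1-m_j(t))$. The \emph{demands at time $t$} are drawn with fresh randomness, independently given the current state, as follows:
\[
Z_j\text{ is exponential, conditioned on }
\begin{cases}Z_j>s_j(t)&\text{if $j$ is free,}\\ Z_j\le s_j(t)&\text{if $j$ is busy.}\end{cases}
\]
(If $j$ is busy and $s_j(t)=0$, we set $Z_j=0$.)
\begin{itemize}
\item When a user of type $S$ arrives, the algorithm draws the demands and computes the routing of $x(Z)$. It offers the user to at most one ad, choosing $j$ with probability $x_{S,j}/\lambda_S$. If the chosen ad is free, the two are matched.
\item Let $\Theta_j(t)$ have the law of $\theta_j(Z)$ given the state at time $t$. The pair $(m_j,\phi_j)$ is the solution of the single-ad system driven by $\Theta_j$.
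\end{itemize}
\end{definition}

The law of $\Theta_j(t)$ depends only on the numbers $m_i(t)$ and on the free or busy status of the ads $i<j$. By induction on $j$, the number $m_j(t)$ is therefore determined by the past of the ads $1,\ldots,j-1$. It is smaller than $1$ by Lemma~\ref{lem:bounded}. So the algorithm is well defined and online.

\begin{lemma}\label{lem:calibration}
For every fixed $t$, the demands at time $t$ are, unconditionally, independent exponential variables. Moreover, the expected number of matches of ad $j$ is $\E\bigl[\int_0^T\phi_j(t)\,dt\bigr]$.
\end{lemma}
\begin{proof}
When ad $j$ is free, it is matched with intensity
\[
h_j(t)=\E\bigl[\min(Z,\Theta_j(t))\bigm|Z>s_j(t)\bigr]=\frac{\phi_j(t)}{1-m_j(t)},
\]
where $Z$ is an independent exponential variable and the state is held fixed. This intensity is at most $\rho$, and it is determined by the past of the ads $1,\ldots,j-1$. No two ads are matched at the same time, and each match receives a fresh duration.

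These intensities determine the joint law of the matches and their durations, so we may generate them in a different way. Give each ad $j$ its own unit-rate Poisson process $\Pi_j$ on $[0,T]\times[0,\rho]$, with an independent duration attached to each point. Match $j$ at the point $(t,u)$ if $j$ is free and $u\le h_j(t)$.

Condition on $\Pi_1,\ldots,\Pi_{j-1}$. This fixes the histories of the ads $i<j$, and hence the functions $h_j$, $m_j$ and $\phi_j$. Ad $j$ is now in the setting of Fact~\ref{fact:server}. Since $\phi_j=h_j(1-m_j)$, the function $m_j$ solves the equation of that fact. So the conditional probability that $j$ is busy at time $t$ is $m_j(t)$. In particular, its conditional expected number of matches is $\int_0^Th_j(1-m_j)=\int_0^T\phi_j$.

Condition also on the demands $Z_1,\ldots,Z_{j-1}$ at time $t$, which tell us nothing about $\Pi_j$. Then $Z_j$ is an exponential variable conditioned to be at most $s_j(t)$ with probability $m_j(t)=1-e^{-s_j(t)}$, and conditioned to be larger otherwise. This mixture is the exponential distribution.
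\end{proof}

The next lemma is the main technical step.

\begin{lemma}\label{lem:single}
In every single-ad system,
\[
\int_0^T\phi(t)\,dt\;\ge\;\Gamma\int_0^T\E\bigl[1-e^{-\Theta(t)}\bigr]\,dt .
\]
\end{lemma}

\begin{theorem}\label{thm:main}
For all rates, every duration distribution and every $T$, the algorithm of Definition~\ref{def:alg} matches ad $j$ at least $\Gamma\,T\,(\nu_j(\lambda)-\nu_{j-1}(\lambda))$ times in expectation. Hence it makes at least $\Gamma\,T\,\nu(\lambda)$ matches in expectation, and its competitive ratio is at least $\Gamma$.
\end{theorem}
\begin{proof}
Let $Z$ be a vector of independent exponential variables. We apply Lemma~\ref{lem:single} to each history of the ads $i<j$ and take expectations. By Lemma~\ref{lem:calibration}, the expected number of matches of $j$ is at least $\Gamma\,T\,\E[1-e^{-\theta_j(Z)}]$. Since $Z_j$ is independent of $\theta_j(Z)$, equation~\eqref{eq:greedy} and Theorem~\ref{thm:duality} give
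\[
\E\bigl[1-e^{-\theta_j(Z)}\bigr]=\E\bigl[\min(Z_j,\theta_j(Z))\bigr]=\nu_j(\lambda)-\nu_{j-1}(\lambda).
\]
Summing over $j$ and using~\eqref{eq:opt} and~\eqref{eq:count} proves the last sentence.
\end{proof}

\begin{corollary}\label{cor:weights}
The ratio $\Gamma$ is also achieved when ads have nonnegative weights. With or without weights, it is also achieved, as $T\to\infty$, when we count matches and compare with the clairvoyant benchmark.
\end{corollary}
\begin{proof}
Number the ads so that their weights satisfy $\omega_1\ge\cdots\ge\omega_n$. The matchable sets of ads form a matroid, so the expected maximum weight of a matching at any moment is at most $\sum_j\omega_j(\nu_j(\lambda)-\nu_{j-1}(\lambda))$. The first claim now follows from the per-ad bound of Theorem~\ref{thm:main}. A clairvoyant policy holds at each moment a matching of the users present, and~\eqref{eq:count} applies to it, ad by ad. So its expected reward is at most $\E[\OPT]+o(T)$.
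\end{proof}

\subsection{The Single-Ad Inequality}\label{sec:single}

We now prove Lemma~\ref{lem:single}. For a bounded measurable $f:\R\to\R$, and for real $a,b$, define
\[
\bar f(t)=\int_0^\infty k(u)f(t+u)\,du,\qquad
B(a,b)=(a-b)\Bigl(b+\frac a2\Bigr)=\frac9{16}a^2-\Bigl(b-\frac a4\Bigr)^2 .
\]
We will use the identities
\begin{equation}\label{eq:shift}
B(-a,-b)=B(a,b),\qquad B(a+c,b+c)=B(a,b)+\tfrac32c\,(a-b).
\end{equation}

\begin{lemma}\label{lem:disc}
If $f$ is bounded and has compact support, then $\int_\R(f-\bar f)=0$ and $\int_\R B(f,\bar f)\ge0$.
\end{lemma}
\begin{proof}
The first claim holds because $k$ is a probability density. The second says that $\|\bar f-f/4\|_2\le\frac34\|f\|_2$. By Plancherel's theorem, it suffices to show that $\int_0^\infty k(u)e^{i\xi u}du$ lies in the disc with center $\frac14$ and radius $\frac34$, for every real $\xi$.

Since $k$ is nonincreasing, it is a mixture of uniform densities on intervals $[0,\ell]$. The disc is convex, so we only need to check that it contains $(e^{ix}-1)/(ix)$ for real $x\neq0$. After expanding, this is the inequality
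\[
\Delta(x):=x^2+x\sin x-4(1-\cos x)\ge0 .
\]
The function $\Delta$ is even, and it vanishes at $0$ together with its first three derivatives. On $[0,\pi]$ we have $\Delta^{(4)}(x)=x\sin x\ge0$. For $x\ge\pi$ we have $\Delta'(x)=2x+x\cos x-3\sin x\ge x-3>0$.
\end{proof}

We combine Lemma~\ref{lem:disc} with an inequality between real numbers, proved in Appendix~\ref{app:pointwise}. Set
\[
z^\star=\frac{\sigma}{1+\sigma}=0.534058\ldots,\qquad \alpha=\Gamma-\frac38z^\star=0.481883\ldots,\qquad r=0.425 .
\]

\begin{lemma}\label{lem:pointwise}
Let $v\in[0,e-1]$ and $y\in[0,1]$. Put $z=vy$, $\bar z=1-y$ and $w=(r-z)^+$, and let $\bar w$ be any number with $\bar w\ge r-\bar z$. Then
\[
z-\Gamma+\min(y,\Gamma)\,e^{-v}\;\ge\;\alpha\,(z-\bar z)+\frac14B(z,\bar z)+\frac13B(w,\bar w).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:single}]
We first write the system in linear form. Let $s(t)=-\ln(1-m(t))$ and $Y(t)=\min(\Theta(t),s(t))$. Define
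\[
v=\E[Y],\qquad a=\E[e^{-Y}],\qquad c=\E[e^{-Y}-e^{-\Theta}],
\]
all of which are functions of $t\in[0,T]$. Lemma~\ref{lem:bounded} gives $0\le v\le e-1$. Clearly $0\le c\le a$, and Jensen's inequality gives $a\ge e^{-v}$. Splitting the integral that defines $\Phi$ at $Y$, we get
\begin{equation}\label{eq:linear}
\phi=v(1-m)+c,\qquad\text{while}\qquad \E[1-e^{-\Theta}]=1-a+c .
\end{equation}

Next, consider an ad that starts free at time $T$, runs \emph{backward} in time, and receives Poisson offers with intensity $v(t)$. We put $v=0$ outside $[0,T]$, and let $y(t)\in[0,1]$ be the probability that this ad is free at time $t$, with $y(t)=1$ for $t>T$. Let $z=vy$. Fact~\ref{fact:server}, with time reversed, says that $\bar z=1-y$ on all of $\R$. By Fubini's theorem and~\eqref{eq:system}, $\int_0^T\phi\,\bar z=\int_0^Tz\,m$. Therefore
\[
\int_0^T\phi=\int_0^T\phi\,y+\int_0^T\phi\,\bar z=\int_0^T\bigl(z(1-m)+yc\bigr)+\int_0^Tz\,m=\int_0^T(z+yc).
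\]
Together with~\eqref{eq:linear}, this gives
\begin{align*}
\int_0^T\bigl(\phi-\Gamma\,\E[1-e^{-\Theta}]\bigr)&=\int_0^T\bigl(z-\Gamma+yc+\Gamma(a-c)\bigr)\\
&\ge\int_0^T\bigl(z-\Gamma+\min(y,\Gamma)\,e^{-v}\bigr)\;\ge\;\int_\R\bigl(z-\Gamma+\min(y,\Gamma)\,e^{-v}\bigr).
\end{align*}
The last step holds because, outside $[0,T]$, the integrand equals $-(\Gamma-y)^+\le0$.

Finally, let $f=\min(z,r)$ and $w=r-f=(r-z)^+$. Then $\bar w=r-\bar f\ge r-\bar z$, so Lemma~\ref{lem:pointwise} applies at every $t\in\R$. By~\eqref{eq:shift}, $B(w,\bar w)=B(f,\bar f)-\frac32r(f-\bar f)$. The last integral is thus at least
\[
\alpha\int_\R(z-\bar z)+\frac14\int_\R B(z,\bar z)+\frac13\int_\R B(f,\bar f)-\frac r2\int_\R(f-\bar f),
\]
which is nonnegative by Lemma~\ref{lem:disc}, applied to $z$ and to $f$.
\end{proof}

\section{Extremality}\label{sec:extremal}

We now show that the instance of~\cite{cgpv25} meets the guarantee of Theorem~\ref{thm:main}, whatever the duration distribution.

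\begin{definition}\label{def:hard}
The instance $\lambda^{(n)}$ has $n$ ads, and its users arrive at total rate $n$. Each user draws $D$ as in~\eqref{eq:D}, and its neighbors are $D$ ads chosen uniformly at random with replacement.
\end{definition}

\begin{theorem}[\cite{cgpv25}]\label{thm:cgpv}
With probability $1-o(1)$ as $n\to\infty$, a set of $n$ independent users drawn as in Definition~\ref{def:hard} has a matching of size $(1-o(1))n$.
\end{theorem}

\begin{theorem}\label{thm:upper}
On the instance $\lambda^{(n)}$, for every duration distribution, every online algorithm has competitive ratio at most $\Gamma+o(1)$ as $n\to\infty$. This holds even if the algorithm sees the duration of a user on arrival.
\end{theorem}
\begin{proof}
A $\mathrm{Poisson}(n)$ variable differs from $n$ by at most $\sqrt n$ in expectation. So Theorem~\ref{thm:cgpv} gives $\nu(\lambda^{(n)})=(1-o(1))n$.

Let $X_t$ be the fraction of busy ads at time $t$. An arriving user has a free neighbor with probability
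\[
1-\sum_{d\ge2}\frac{X_t^d}{d(d-1)}=g(1-X_t).
\]
Only such users contribute to $\ALG$. Each contributes at most its duration, which has mean $1$ and is independent of that event. Writing $x=\E[\ALG]/(nT)=\frac1T\int_0^T\E[X_t]\,dt$, the concavity of $g$ gives
\[
x\le\frac1T\int_0^T\E[g(1-X_t)]\,dt\le g(1-x).
\]
Hence $x\le\Gamma$, and the claim follows from~\eqref{eq:opt}.
\end{proof}

The benchmark may match a user some time after its arrival. The upper bound does not depend on this freedom, only on the freedom to reassign. To see this, discard each user with probability $\epsilon$, and admit any other user on arrival if the admitted users can then still be matched. A user is certainly admitted if it enlarges the maximum matching of the present users who were not discarded. The function $c\mapsto\nu(c\lambda^{(n)})$ is concave and at most $cn$, so this has probability at least $(\nu(\lambda^{(n)})-(1-\epsilon)n)/(\epsilon n)=1-o(1)$. In the long run this system keeps $(1-\epsilon-o(1))n$ ads busy.

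\section{Generalization to Unknown Distributions and Random Order}\label{sec:general}

With single-use ads, not knowing the distribution lowers the optimal ratio~\cite{dfm26}. With reusable ads it does not, because the effect of early mistakes wears off.

\begin{definition}[Random Order]\label{def:ro}
Fix $n$, the law of $L$, and a constant $\rho$. For each $T$, an adversary chooses at most $\rho T$ users with arbitrary types. Each user arrives at an independent uniform time in $[0,T]$. The algorithm knows $n$, $T$ and the law of $L$. The rest is as in Definition~\ref{def:model}.
\end{definition}

Our algorithm watches the interval $[0,\sqrt T]$ and estimates the rates. It then cuts the remaining time into blocks of length $\ln T$. In each block it simulates a fresh copy of the algorithm of Definition~\ref{def:alg} with the estimated rates, and it carries out each simulated match whose ad is really free. Appendix~\ref{app:ro} proves the following.

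\begin{lemma}\label{lem:ro}
In the random order model, this algorithm satisfies $\E[\ALG]\ge\Gamma\,\E[\OPT]-o(T)$, uniformly over the choices of the adversary.
\end{lemma}

\begin{theorem}\label{thm:all}
For every duration distribution, the optimal competitive ratio with reusable ads is $\Gamma$ in each of the following models: irregular cuckoo hashing, IID users with a known distribution, IID users with an unknown distribution, and random order (up to an additive $o(T)$ term).
\end{theorem}
\begin{proof}
Condition an IID instance on the number of users of each type. The result is a random order instance, and it has at most $\rho'T$ users with probability $1-o(1)$, for any constant $\rho'$ above the total rate. So Lemma~\ref{lem:ro} gives the ratio $\Gamma$ in all four models. For the same reason, a better ratio in any of them would hold on $\lambda^{(n)}$, which is an irregular cuckoo hashing instance. This would contradict Theorem~\ref{thm:upper}.
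\end{proof}

\section{Conclusion}\label{sec:conclusion}

With reusable ads, one instance is the worst in all four models of random arrivals, and the optimal ratio is $\Gamma=0.68215\ldots$ for every duration distribution. Several questions remain. (i) Does the ratio stay $\Gamma$ when the duration distribution depends on the type of the user? (ii) What is the optimal ratio against the clairvoyant benchmark, and does the guarantee extend to durations that depend on the ad? (iii) Can $\Gamma$ be achieved in polynomial time? For single-use ads, the optimal ratios under unknown distributions and under random order are still open.

\appendix

\section{Proof of Lemma~\ref{lem:pointwise}}\label{app:pointwise}

We distinguish four cases, according to whether $y\le\Gamma$ and whether $z\le r$.

\smallskip

{\bf The range $y\le\Gamma$.} Put $a=z-z^\star$, $b=\bar z-z^\star$ and $x=v-\sigma$. Then $y=1-z^\star-b$ and $yx=a+\sigma b$. By~\eqref{eq:shift},
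\[
\alpha(z-\bar z)+\tfrac14B(z,\bar z)=\Gamma(z-\bar z)+\tfrac14B(a,b).
\]
Since $\Gamma=q(1+\sigma)$ and $q=e^{-\sigma}$, we also have
\[
z-\Gamma+ye^{-v}-\Gamma(z-\bar z)=qy\,(e^{-x}-1+x).
\]
Moreover $B(w,\bar w)\le\frac9{16}w^2$. It therefore suffices to prove that
\begin{equation}\label{eq:lowy}
G:=qy\,(e^{-x}-1+x)-\frac{a^2}8-\frac{ab}8+\frac{b^2}4\;\ge\;\frac3{16}w^2 .
\end{equation}

\emph{Case 1: $y\le\Gamma$ and $z>r$.} Here $w=0$ and $y>0$. As $x\le e-1-\sigma<0.6$, we have $e^{-x}-1+x\ge\frac{x^2}2-\frac{x^3}6\ge0.4x^2$. Since $0.4q/y\ge0.4q/\Gamma>0.18$, the first term of $G$ is at least $0.18(a+\sigma b)^2$. Thus
\[
G\ge0.055\,a^2+(0.36\sigma-0.125)\,ab+(0.18\sigma^2+0.25)\,b^2 .
\]
The middle coefficient lies in $(0,0.288)$ and the last exceeds $0.486$. As $0.288^2<4\cdot0.055\cdot0.486$, the quadratic form is nonnegative.

\smallskip

\emph{Case 2: $y\le\Gamma$ and $z\le r$.} Let $d=-a$. Then $d\in[0.109,0.535]$ and $0\le w\le d-0.109$. For every $p\ge0$,
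\[
q\,(e^{-x}-1+x)\ge-px-\frac{p^2}{2q}.
\]
Indeed, the left side is nonnegative, and for $x<0$ it is at least $qx^2/2$. Multiplying by $y$ gives
\begin{align*}
G&\ge p\,(d-\sigma b)-\frac{p^2}{2q}(1-z^\star-b)-\frac{d^2}8+\frac{db}8+\frac{b^2}4\\
&\ge pd-\frac{p^2}{2q}(1-z^\star)-\frac{d^2}8-\Bigl(p\sigma-\frac{p^2}{2q}-\frac d8\Bigr)^2,
\end{align*}
where we minimized over $b$. We take $p=0.43\,d$, so that $p^2/(2q)=(0.29086\ldots)\,d^2$, and get
\[
G/d^2\ge0.169-(0.368-0.29\,d)^2 .
\]
To bound the right side of~\eqref{eq:lowy}, note that for $t\ge1$,
\[
\frac3{16}+\frac{3t}{32}-\Bigl(1-\frac1t\Bigr)^2=\frac{(t-4)^2(3t-2)}{32t^2}\ge0 .
\]
With $t=d/0.109$, this gives $\frac3{16}w^2/d^2\le0.0352+0.1613\,d$. The difference
\[
0.169-(0.368-0.29\,d)^2-0.0352-0.1613\,d
\]
is concave in $d$, and it exceeds $0.002$ at both $d=0.109$ and $d=0.535$. This proves~\eqref{eq:lowy}.

\smallskip

{\bf The range $y>\Gamma$.} Now $\bar z<q$, so $\bar w\ge r-\bar z>0.107>r/4\ge w/4$. The function $B(w,\cdot)$ is decreasing on $[w/4,\infty)$, so we may assume that $\bar w=r-\bar z$. We must prove that
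\[
H:=z-\Gamma(1-e^{-v})-\alpha(z-\bar z)-\tfrac14B(z,\bar z)-\tfrac13B(w,r-\bar z)\ge0 .
\]

\emph{Case 3: $y>\Gamma$ and $z\le r$.} Let $\alpha'=\alpha-r/2=0.26938\ldots$. By~\eqref{eq:shift},
\[
H=z-\Gamma(1-e^{-v})-\alpha'(z-\bar z)-\tfrac7{24}z^2-\tfrac7{24}z\bar z+\tfrac7{12}\bar z^2 .
\]
By concavity, $1-e^{-v}\le1-e^{-z}+e^{-z}(v-z)$, and $v-z=z\bar z/y\le z\bar z/\Gamma$. Also $1-e^{-z}\le z-\frac{z^2}2+\frac{z^3}6\le z-0.429z^2$, and $0.429\,\Gamma>\frac7{24}$. Since $q-\alpha'>0.048$, we obtain
\[
H\ge0.048\,z-\psi(z)\,\bar z+\tfrac7{12}\bar z^2,\qquad\text{where }\psi(z)=\tfrac7{24}z+ze^{-z}-\alpha' .
\]
The function $\psi$ is increasing on $[0,r]$, with $\psi(0.2)<0$ and $\psi(r)<0.133$. If $z\le0.2$, all three terms are nonnegative. If $z>0.2$, minimizing over $\bar z$ gives $H\ge0.0096-\frac37\cdot0.133^2>0$.

\smallskip

\emph{Case 4: $y>\Gamma$ and $z>r$.} Here $w=0$, and $v\in[0.4,1.72]$ because $v\ge z$. Substituting $z=vy$ and $\bar z=1-y$ gives $H=\Gamma e^{-v}+c_2y^2-c_1y+c_0$, with
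\[
c_2=\frac7{12}+\frac{v(1-v)}8,\qquad c_1=\alpha+\frac{53}{60}-\Bigl(\frac78-\alpha\Bigr)v,\qquad c_0=\alpha+\frac14-\Gamma+\frac{(1-r)^2}3 .
\]
As $c_2>0$ on this interval, $H\ge J(v):=\Gamma e^{-v}+c_0-c_1^2/(4c_2)$. The function $c_0-c_1^2/(4c_2)$ is the minimum over $y\in\R$ of functions that are concave in $v$, so it is concave. On an interval $[v_1,v_2]$ we therefore have $J''\le\Gamma e^{-v_1}$, and so
\[
J(v)\ge\min\bigl(J(v_1),J(v_2)\bigr)-\frac{\Gamma e^{-v_1}(v_2-v_1)^2}8 .
\]
The following table bounds $J$ at six points, and the error term on the interval that starts at each of them.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$v$ & $0.4$ & $0.7$ & $1$ & $1.25$ & $1.5$ & $1.72$\\
\hline
$J(v)$ is at least & $0.0223$ & $0.0113$ & $0.0058$ & $0.0046$ & $0.0049$ & $0.0050$\\
\hline
error is at most & $0.0052$ & $0.0039$ & $0.0020$ & $0.0016$ & $0.0010$ & \\
\hline
\end{tabular}
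\end{center}
On each of the five intervals the error is smaller than both endpoint values. Hence $J>0$ on $[0.4,1.72]$. \qed

\section{Proof of Lemma~\ref{lem:ro}}\label{app:ro}

All asymptotic notation refers to $T\to\infty$, with constants that depend only on $n$, $\rho$ and the law of $L$. Let $\lambda_S$ be the number of users of type $S$ divided by $T$. At any fixed time, each user is present independently with probability at most $1/T$. Coupling these indicators with Poisson variables shows that $\E[\OPT]\le T\nu(\lambda)+O(1)$.

Let $\hat\lambda_S$ be the number of users of type $S$ seen in $[0,\sqrt T]$, divided by $\sqrt T$. It has mean $\lambda_S$ and variance at most $\rho/\sqrt T$. By Chebyshev's inequality, with probability $1-o(1)$ we have $|\hat\lambda_S-\lambda_S|\le T^{-1/5}$ for all $S$. Condition on an initial interval for which this holds. One user changes a maximum matching by at most one edge, so $\nu(\hat\lambda)=\nu(\lambda)+o(1)$.

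The remaining users arrive at independent uniform times in $[\sqrt T,T]$. Fix a block of length $\ell=\ln T$. By the Poisson approximation of independent rare events, its arrivals are within total variation distance $O(\ell^2/T+\ell\,T^{-1/5})=o(1)$ of Poisson processes with rates $\hat\lambda$. Under those processes, the simulation makes at least $\Gamma\ell\,\nu(\hat\lambda)$ matches in expectation, by Theorem~\ref{thm:main}, and the number of matches has second moment $O(\ell^2)$. By the Cauchy--Schwarz inequality, under the true arrivals it makes at least $\Gamma\ell\,\nu(\lambda)-o(\ell)$ matches in expectation.

A simulated match is carried out unless its ad is held by a user of an earlier block. Consider a user who arrives $s$ time units into the block. The expected number of users of earlier blocks who are still present is $O\bigl(\int_s^\infty k\bigr)$. So the expected number of matches lost in the block is
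\[
O\Bigl(\int_0^\ell\int_s^\infty k(u)\,du\,ds\Bigr)=o(\ell).
\]
Summing over the $(1-o(1))T/\ell$ complete blocks gives at least $\Gamma\,T\nu(\lambda)-o(T)$ real matches in expectation. The argument for~\eqref{eq:count} applies unchanged, and turns this into the claimed bound on $\E[\ALG]$. \qed

\section{Proof of Theorem~\ref{thm:duality}}\label{app:duality}

It suffices to treat $j=n$. Scale all rates by $c>0$, and let $N(A)$ be the number of users with a neighbor in $A$. The maximum matching (by K\"onig's theorem) and the maximum flow are the minima over $A\subseteq[n]$ of the submodular functions
\[
N(A)+|[n]\setminus A|\qquad\text{and}\qquad c\,\Lambda(A)+Z([n]\setminus A).
\]
Let $X$ and $X'$ be their smallest minimizers. We show by induction on $n$ that $X$ and $X'$ have the same law, for all rates.

By submodularity, $A$ is the smallest minimizer if and only if (i) every proper subset of $A$ has a larger value, and (ii) no superset of $A$ has a smaller value. Condition (i) says that, in the instance restricted to the ads $A$, the smallest minimizer is $A$. Condition (ii) says that, in the instance formed by the ads outside $A$ and the types disjoint from $A$, the smallest minimizer is empty. In both models these two events are independent. So the induction hypothesis gives $\Pr[X=A]=\Pr[X'=A]$ whenever $\emptyset\ne A\ne[n]$, and hence
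\begin{equation}\label{eq:ends}
\Pr[X=[n]]-\Pr[X'=[n]]=\Pr[X'=\emptyset]-\Pr[X=\emptyset].
\end{equation}
The event $X=\emptyset$ requires $N([n])\ge n$, and $X'=\emptyset$ requires $Z([n])\le c\Lambda([n])$. So the right side of~\eqref{eq:ends} is $O(c^n)$ as $c\to0$.

We claim that each probability on the left is $e^{-c\Lambda([n])}$ times a polynomial in $c$ of degree less than $n$. For $X$, this holds because $X=[n]$ forces $N([n])<n$. The event $X'=[n]$ says that $Z(C)>c\,(\Lambda([n])-\Lambda([n]\setminus C))$ for all nonempty $C$. Up to a null set, this means that $Z\in cP+\R^n_{\ge0}$, where $P$ is the base polytope of $\Lambda$. The slice of this region on which the coordinates sum to $c\Lambda([n])+s$ is $cP+s\Sigma$, where $\Sigma$ is the standard simplex. By Minkowski's theorem on mixed volumes, its $(n-1)$-dimensional volume is a homogeneous polynomial of degree $n-1$ in $(c,s)$. Integrating against $e^{-c\Lambda([n])-s}\,ds$ proves the claim.

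A polynomial of degree less than $n$ that is $O(c^n)$ at $0$ vanishes. So both sides of~\eqref{eq:ends} are zero, which completes the induction.

An extra user enlarges the maximum matching exactly when its type meets $X$. The derivative in $c$ of the expected maximum matching is therefore $\E[\Lambda(X)]$. The maximum flow is concave and piecewise linear in $c$, with derivative $\Lambda(X')$ for almost every $c$. Both expectations vanish at $c=0$, so they agree at $c=1$. \qed

\end{document}
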